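\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Club}{\mathrm{Club}_\kappa}
\newcommand{\NN}{\mathcal{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Icl}{I^\kappa_{\mathrm{cl}}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_1}
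\newcommand{\Del}{\mathbf{\Delta}^1_1}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Unif}{\mathsf{U}_\kappa}
\newcommand{\rest}{{\restriction}}
\newcommand{\ta}{\mathbf{a}}
\newcommand{\tb}{\mathbf{b}}
\newcommand{\tc}{\mathbf{c}}
\newcommand{\td}{\mathbf{d}}
\newcommand{\te}{\mathbf{e}}

\title[Injective images of higher Baire spaces]{The club filter, unique witnesses, and injective images of higher Baire spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 03E35, 03E47}
\keywords{higher Baire space, injective continuous images, club filter, uniformization, separation, generic trees}

\begin{document}

\begin{abstract}
  We study injective continuous images of the higher Baire space ${}^\kappa\kappa$ and of
  its closed subsets, where $\kappa = \kappa^{<\kappa}$ is uncountable. We answer two
  questions of L\"{u}cke and Schlicht. The club filter on $\kappa$ is consistently an
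  injective continuous image of ${}^\kappa\kappa$, and it is consistent that every
  continuous image of ${}^\kappa(\kappa^+)$ in ${}^\kappa\kappa$ is an injective continuous
  image of a closed subset of ${}^\kappa\kappa$. We also construct a model in which the
  injective continuous images of closed sets are exactly the $\Del$ sets.
\end{abstract}

\maketitle

\section{Introduction}

Injective continuous images in the Baire space ${}^\omega\omega$ are described by two
classical theorems:
\begin{enumerate}
  \item (Lusin and Souslin; see \cite[\S 15]{kechris}) the injective continuous images of
  closed sets are exactly the Borel sets, or equivalently the $\Del$ sets;
  \item (Sierpi\'{n}ski \cite{sierpinski}) the injective continuous images of the whole
  space are exactly the nonempty Borel sets all of whose nonempty relatively open subsets
  contain Cantor sets.
\end{enumerate}

Fix, for the entire paper, an uncountable cardinal $\kappa$ with $\kappa^{<\kappa} = \kappa$.
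The corresponding classes of subsets of ${}^\kappa\kappa$ were investigated by L\"{u}cke
and Schlicht in \cite{ls}. As they do, we write $I^\kappa$ for the class of injective
continuous images of ${}^\kappa\kappa$, and $\Icl$ for the class of injective continuous
images of its closed subsets. For a cardinal $\mu$, we write $C^{\kappa,\mu}$ and
$C^{\kappa,\mu}_{\mathrm{cl}}$ for the classes of continuous images of ${}^\kappa\mu$ and of
its closed subsets, respectively, and we set $C^\kappa = C^{\kappa,\kappa}$. Thus
$C^{\kappa,\kappa}_{\mathrm{cl}} = \Sig$, and $\Icl$ consists of the sets having a $\Sig$
definition with unique witnesses. A basic member of $C^\kappa$ is the club filter
\[
  \Club = \{x \in {}^\kappa\kappa \mid x^{-1}\{0\} \text{ contains a club in } \kappa\}.
\]
Among the results of \cite{ls} are these:
\begin{itemize}
  \item Every $\kappa$-Borel set is in $\Icl$, but there are disjoint members of $I^\kappa$
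  that no set with the $\kappa$-Baire property separates. Since all $\Del$ sets can have
  this property \cite{fhk}, it is consistent that $I^\kappa \not\subseteq \Del$.
  \item If $V = L[x]$ for some $x \subseteq \kappa$, then $\Icl = \Sig$.
  \item After forcing with $\Add(\kappa,\kappa^+)$, or after the L\'{e}vy collapse of an
  inaccessible cardinal to $\kappa^+$, the club filter is not in $\Icl$.
  \item It is consistent that $C^{\kappa,\kappa^+} \subseteq \Sig$.
\end{itemize}

L\"{u}cke and Schlicht asked whether it is consistent that $\Club \in I^\kappa$
\cite[Question 8.2]{ls}, and whether it is consistent that
$C^{\kappa,\kappa^+} \subseteq \Icl$ \cite[Question 8.3]{ls}. We show that both questions
have positive answers.

By a \emph{Cantor set} we mean a closed subset of ${}^\kappa\kappa$ homeomorphic to
${}^\kappa 2$. Call a set \emph{locally perfect} if it is nonempty and each of its nonempty
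relatively open subsets contains a Cantor set. In Section \ref{sec: whole} we characterize
$I^\kappa$ in terms of $\Icl$ in $\ZFC$. This answers the first question and gives a
version of Sierpi\'{n}ski's theorem in $L$.

\begin{thma}
  \begin{enumerate}
    \item $\Club \in I^\kappa$ if and only if $\Club \in \Icl$.
    \item If $V = L[x]$ for some $x \subseteq \kappa$, then $I^\kappa$ consists exactly of
    the locally perfect members of $C^\kappa$, and $\Club \in I^\kappa$.
  \end{enumerate}
\end{thma}

The second question cannot be answered in such a model. Every set of size $\kappa^+$ lies in
$C^{\kappa,\kappa^+}$, so the desired inclusion implies $2^\kappa = 2^{\kappa^+}$. In Section
\ref{sec: trees} we introduce forcings that add a tree together with a list of branches
carrying prescribed information, in such a way that the tree has no other branches. In
Section \ref{sec: suslin} we use them to prove the following theorem. The case
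$\mu = \kappa^+$, $\lambda = 2^{\kappa^+}$ answers the second question.

\begin{thmb}
  Let $\mu, \lambda \geq \kappa$ be cardinals with $\mu^{<\kappa} = \mu$ and
  $\lambda^\mu = \lambda$. Then some ${<}\kappa$-directed closed, $\kappa^+$-cc poset forces
  that
  \begin{enumerate}
    \item $2^\kappa = \lambda$;
    \item $C^{\kappa,\mu}_{\mathrm{cl}} = \Icl$, and every binary relation in this class has
    a uniformization in this class;
    \item $I^\kappa$ consists exactly of the locally perfect members of $C^\kappa$, and
    $\Club \in I^\kappa$.
  \end{enumerate}
\end{thmb}

In these models $\Icl$ is as large as it can be. In Section \ref{sec: separation} we show
that it can instead have its classical extent, provided that the Lusin--Souslin theorem is
stated for $\Del$ sets.

\begin{thmc}
  If $2^\kappa = \kappa^+$, then some ${<}\kappa$-directed closed, $\kappa^+$-cc poset of
  size $\kappa^+$ forces that
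  \begin{enumerate}
    \item any two disjoint $\Sig$ sets are separated by a set $D$ such that both $D$ and
    its complement are in $\Icl$;
    \item $\Icl = \Del$.
  \end{enumerate}
\end{thmc}

No large cardinals are used in any of these results. Section \ref{sec: questions} lists some
problems that we leave open.

Our forcing has several precursors. L\"{u}cke \cite{lucke} made an arbitrary ground model set
the projection of a generic tree, and Holy and L\"{u}cke \cite{hl} used recursively defined
coding forcings to obtain $\Sig$ well-orderings when $2^\kappa > \kappa^+$. Adding a tree
together with a list of its branches is the usual way of forcing a Kurepa tree. For
projections between posets of this kind, and for the removal of an unlisted branch at a limit
level, compare Lambie-Hanson and Stejskalov\'{a} \cite[\S\S 4--6]{lhs}. In proving Theorem C
we either force two given sets to meet or else code a separating set, a strategy used by
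Hoffelner \cite{hoffelner} for $\mathbf{\Sigma}^1_3$ sets of reals. The additional
difficulty here is that each point may be coded only once.

\subsection{Notation and conventions}
We write $\NN$ for ${}^\kappa\kappa$. The relation $s \sqsubseteq t$ means that $s$ is an
initial segment of $t$, and $s \perp t$ means that $s$ and $t$ are
$\sqsubseteq$-incomparable. A space ${}^\kappa X$ carries the topology generated by the sets
$N_s = \{x \mid s \sqsubseteq x\}$ for $s \in {}^{<\kappa}X$. Its closed subsets are the sets
$[S]$ of cofinal branches through subtrees $S$ of ${}^{<\kappa}X$. For $A \subseteq \NN$, the
closure of $A$ is $\overline{A}$, and
$T(A) = \{x \rest \alpha \mid x \in A, \ \alpha < \kappa\}$. Note that
$T(\overline{A}) = T(A)$.

Finite powers of $\NN$ are homeomorphic to $\NN$, and we apply our pointclass notation to
them as well. We fix a homeomorphism $(c,x,y) \mapsto \langle c,x,y \rangle$ from $\NN^3$ to
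$\NN$, and identify $0$ and $1$ with the corresponding constant functions. \emph{Borel}
always means $\kappa$-Borel, that is, generated from the open sets by complements and unions
of size $\kappa$. A \emph{uniformization} of a relation is a function contained in it and
having the same domain. In forcing, $q \leq p$ means that $q$ is stronger than $p$.

\section{Topological preliminaries} \label{sec: prelim}

The $\Sig$ subsets of $\NN$ are those that are $\Sigma_1$-definable with parameters over
$H(\kappa^+)$ (see \cite[\S 2]{lucke}). The classes $\Sig$ and $\Del$ contain the Borel sets
and are closed under unions and intersections of size $\kappa$. We need two results from
\cite{ls}.

\begin{fact}[{\cite[Lemma 1.11 and Corollary 1.14]{ls}}] \label{fact: ls}
  \begin{enumerate}
    \item Every Borel subset of $\NN$ is in $\Icl$.
    \item If $V = L[x]$ for some $x \subseteq \kappa$, then $\Icl = \Sig$.
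  \end{enumerate}
\end{fact}

Clearly $\Icl$ is closed under injective continuous images, so it contains all such images
of Borel sets. In particular, the intersection of a set in $\Icl$ with a Borel set is in
$\Icl$. By passing to graphs, we also see that $A \in \Icl$ if and only if there is a closed
$F \subseteq \NN^2$ that the first projection maps bijectively onto $A$.

The next two propositions adapt classical arguments.

\begin{proposition} \label{prop: perfect}
  Every member of $I^\kappa$ is locally perfect.
\end{proposition}

\begin{proof}
  Every basic open subset of $\NN$ is homeomorphic to $\NN$, so it is enough to find a
  Cantor set in the range of a given continuous injection $f : \NN \to \NN$. By recursion on
  $u \in {}^{<\kappa}2$, choose $\sigma_u, \tau_u \in {}^{<\kappa}\kappa$, increasing with
  $u$, such that $f[N_{\sigma_u}] \subseteq N_{\tau_u}$ and
  $\tau_{u^\frown 0} \perp \tau_{u^\frown 1}$. Successor steps use injectivity and
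  continuity, and at limit steps we take unions. The map
  \[
    b \mapsto \bigcup_{\alpha<\kappa} \tau_{b \rest \alpha}
    = f\Big(\bigcup_{\alpha<\kappa} \sigma_{b \rest \alpha}\Big)
  \]
  is a homeomorphism of ${}^\kappa 2$ onto a set $K \subseteq \rng(f)$. If
  $x \in \overline{K}$, then by induction on $\alpha < \kappa$ there is a unique
  $u \in {}^\alpha 2$ with $\tau_u \sqsubseteq x$. Hence $x \in K$, and $K$ is closed.
\end{proof}

\begin{proposition} \label{prop: lusin}
  If any two disjoint $\Sig$ sets are separated by a $\Del$ set, then $\Icl \subseteq \Del$.
\end{proposition}

\begin{proof}
  We follow the proof of \cite[Theorem 15.1]{kechris}. Let $F \subseteq \NN^2$ be a closed
  set projecting bijectively onto $A$. For $s \in {}^{<\kappa}\kappa$, put
  $A_s = \{x \mid \exists z \in N_s \ (x,z) \in F\}$. If $s \perp t$, then $A_s$ and $A_t$
  are disjoint, so there is a $\Del$ set $D_{s,t} \supseteq A_s$ disjoint from $A_t$. The
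  sets
  \[
    D_s = \overline{A_s} \cap \bigcap_{t \perp s} (D_{s,t} \setminus D_{t,s})
  \]
  are $\Del$, and $A_s \subseteq D_s$. Moreover, $D_s \cap D_t = \emptyset$ whenever
  $s \perp t$.

  It suffices to show that
  $A = \bigcap_{\alpha < \kappa} \bigcup \{D_s \mid s \in {}^\alpha\kappa\}$. The inclusion
  from left to right is clear. If $x$ is in the right-hand side, then the sequences $s$ with
  $x \in D_s$ form a chain whose union is some $z \in \NN$. Since
  $x \in \overline{A_{z \rest \alpha}}$ for all $\alpha < \kappa$ and $F$ is closed, we have
  $(x,z) \in F$.
\end{proof}

\section{Injective images of the whole space} \label{sec: whole}

In this section we prove Theorem A. To parametrize a set $A$ by all of $\NN$, we first set
aside $\kappa$-many pieces of $A$ and parametrize the remainder by a closed set. The reserved
pieces are then used to extend the parametrization to the complement of that closed set.

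\begin{lemma} \label{lem: reserve}
  If $A$ is locally perfect, then there are pairwise disjoint Borel sets
  $P_{t,\nu} \in I^\kappa$, for $t \in T(A)$ and $\nu < \kappa$, such that
  $P_{t,\nu} \subseteq A \cap N_t$.
\end{lemma}

\begin{proof}
  Enumerate $T(A) \times \kappa$ as $\langle (t_\xi,\nu_\xi) \mid \xi < \kappa \rangle$ and
  fix Cantor sets $C_\xi \subseteq A \cap N_{t_\xi}$. We recursively choose pairwise disjoint
  Cantor sets $K_\xi \subseteq C_\xi$ such that $K_\xi \cap C_\eta$ is nowhere dense in
  $C_\eta$ for all $\xi,\eta < \kappa$.

  A union of fewer than $\kappa$ closed nowhere dense subsets of ${}^\kappa 2$ is closed and
  nowhere dense. So, at step $\xi$, there is a Cantor set $K \subseteq C_\xi$ missing all the
  earlier choices. As ${}^\kappa 2$ is homeomorphic to its square, $K$ splits into
  $2^\kappa$-many disjoint Cantor sets. Each $C_\eta$ has weight $\kappa$, so at most
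  $\kappa$ of these sets contain a nonempty relatively open subset of some $C_\eta$. Let
  $K_\xi$ be any of the others.

  Send $y \in \NN$ to the concatenation of the blocks $0^{y(\alpha)}{}^\frown 1$ for
  $\alpha < \kappa$. This is a continuous bijection from $\NN$ onto the Borel set of elements
  of ${}^\kappa 2$ that take the value $1$ unboundedly often. Let $P_{t_\xi,\nu_\xi}$ be the
  copy of this set in $K_\xi$.
\end{proof}

\begin{theorem} \label{thm: char}
  The following are equivalent for $A \subseteq \NN$.
  \begin{enumerate}
    \item $A \in I^\kappa$.
    \item $A$ is locally perfect, and there is a continuous $h : \NN \to \overline{A}$ that
    maps some $Z \in \Icl$ bijectively onto $A$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition \ref{prop: perfect}, (1) implies (2) with $Z = \NN$. Assume (2). Take sets
  $P_{t,\nu}$ as in Lemma \ref{lem: reserve}, and let $P$ be their union. Since $P$ is Borel,
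  $Z \setminus h^{-1}[P]$ is in $\Icl$, and so it is the bijective projection of a closed
  subset of $\NN^2$. Compose $h$ with the projection and identify $\NN^2$ with $\NN$. This
  gives a continuous $g : \NN \to \overline{A}$ and a closed $F \subseteq \NN$ that $g$ maps
  bijectively onto $A \setminus P$.

  Let $B$ be the set of $\sqsubseteq$-minimal $s \in {}^{<\kappa}\kappa$ with
  $N_s \cap F = \emptyset$. The sets $N_s$ for $s \in B$ partition $\NN \setminus F$. For
  $s \in B$, pick $y_s \in N_s$ and put
  \[
    \psi(s) = g(y_s) \rest \dom(s) \in T(A).
  \]
  Fix an injection $\iota : B \to \kappa$. Define $f : \NN \to A$ to agree with $g$ on $F$
  and, for each $s \in B$, to be a continuous bijection from $N_s$ onto
  $P_{\psi(s),\iota(s)}$. Then $f$ is injective, and it is continuous at all points outside
  $F$.

  \begin{claim}
    $f$ is continuous at every $y \in F$.
  \end{claim}

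  \begin{proof}
    Given $\alpha < \kappa$, let $t = g(y) \rest \alpha$ and choose $\beta \geq \alpha$ with
    $g[N_{y \rest \beta}] \subseteq N_t$. Let $y' \in N_{y \rest \beta}$. If $y' \in F$, then
    $f(y') = g(y') \in N_t$. Otherwise $y' \in N_s$ for some $s \in B$. Since $y \notin N_s$,
    the sequence $s$ properly extends $y \rest \beta$. Thus $g(y_s) \in N_t$ and
    $t \sqsubseteq \psi(s)$, so $f(y') \in N_{\psi(s)} \subseteq N_t$.
  \end{proof}

  Now $A$ is the disjoint union of $\rng(f)$ and those sets $P_{t,\nu}$ that were not used.
  Each of these is in $I^\kappa$, and a nonempty topological sum of at most $\kappa$ copies
  of $\NN$ is homeomorphic to $\NN$. Hence $A \in I^\kappa$.
\end{proof}

\begin{corollary} \label{cor: dense}
  A dense subset of $\NN$ is in $I^\kappa$ if and only if it is locally perfect and in
  $\Icl$. In particular, $\Club \in I^\kappa$ if and only if $\Club \in \Icl$.
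\end{corollary}

\begin{proof}
  For the first assertion, use Theorem \ref{thm: char} with $h$ the identity. For the second,
  let $t \in {}^{<\kappa}\kappa$. Consider those $x \in N_t$ that, from $\dom(t)$ on, take
  values in $2$ and vanish at limit ordinals. They form a Cantor subset of
  $\Club \cap N_t$, so $\Club$ is dense and locally perfect.
\end{proof}

Let $\Unif$ be the statement that every closed subset of $\NN^2$ has a uniformization in
$\Icl$.

\begin{corollary} \label{cor: sierpinski}
  If $\Unif$ holds, then $I^\kappa$ consists exactly of the locally perfect members of
  $C^\kappa$, and $\Club \in I^\kappa$.
\end{corollary}

\begin{proof}
  Let $A$ be locally perfect and let $h : \NN \to A$ be a continuous surjection. Choose a
  uniformization $U \in \Icl$ of the closed set $\{(h(y),y) \mid y \in \NN\}$. The second
  projection is injective on $U$, so $Z = \rng(U)$ is in $\Icl$. Since $h$ maps $Z$
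  bijectively onto $A$, Theorem \ref{thm: char} gives $A \in I^\kappa$. The converse is
  Proposition \ref{prop: perfect}. Finally, $\Unif$ implies that $\Sig \subseteq \Icl$, so
  $\Club \in I^\kappa$ by Corollary \ref{cor: dense}.
\end{proof}

\begin{proof}[Proof of Theorem A]
  Clause (1) is part of Corollary \ref{cor: dense}. For (2), we check $\Unif$ in $L[x]$.
  There $H(\kappa^+) = L_{\kappa^+}[x]$. Given a closed relation, select the
  $<_{L[x]}$-least element of each nonempty section. This uniformization is
  $\Sigma_1$-definable over $H(\kappa^+)$ from $x$, $\kappa$, and a tree for the relation. It
  is therefore $\Sig$, and it is in $\Icl$ by Fact \ref{fact: ls}(2).
\end{proof}

\section{Generic trees with prescribed branches} \label{sec: trees}

We now define the posets used for Theorems B and C. Let
$\Lambda = \kappa \times {}^{<\kappa}\kappa$, an alphabet of size $\kappa$. Letters of the
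form $(\nu,\emptyset)$ are called \emph{blank}. A sequence $u$ of letters \emph{mentions}
$s$ if $s \neq \emptyset$ and some letter of $u$ has second coordinate $s$. We say that
$z \in {}^\kappa\Lambda$ \emph{codes} $a \in \NN$ if the sequences it mentions are exactly
the $a \rest \alpha$ with $0 < \alpha < \kappa$. The relation ``$z$ codes $a$'' is Borel.

\begin{definition}
  A \emph{precondition} is a triple $p = (t_p,e_p,f_p)$ such that
  \begin{itemize}
    \item $t_p$ and $e_p$ are subsets of ${}^{<\kappa}\Lambda$ of size less than $\kappa$,
    and $\emptyset \in t_p$;
    \item no element of $e_p$ is an initial segment of an element of $t_p$;
    \item $f_p$ is a function from a set of fewer than $\kappa$ ordinals into $t_p$;
    \item $u \perp f_p(i)$ for all $u \in e_p$ and $i \in \dom(f_p)$.
  \end{itemize}
  We set $q \leq p$ if $t_q \supseteq t_p$, $e_q \supseteq e_p$,
  $\dom(f_q) \supseteq \dom(f_p)$, and $f_p(i) \sqsubseteq f_q(i)$ for all
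  $i \in \dom(f_p)$.
\end{definition}

The elements of $t_p$ will belong to the generic tree and those of $e_p$ will not. The value
$f_p(i)$ approximates the branch with index $i$. The next definition governs what that
branch may mention.

\begin{definition}
  Let $\ta = \langle R_i \mid i \in I \rangle$, where $I$ is a set of ordinals and each $R_i$
  is a set of pairs $(r,s)$ with $s \in {}^{<\kappa}\kappa$ and $r$ a precondition satisfying
  $\dom(f_r) \subseteq I \cap i$. Let $\P(\ta)$ consist of the preconditions $p$ with
  $\dom(f_p) \subseteq I$ such that
  \begin{equation} \label{eq: license}
    \text{if $f_p(i)$ mentions $s$, then $(r,s) \in R_i$ for some $r \geq p$.} \tag{$*$}
  \end{equation}
  We call $\ta$ a \emph{template} if every $r$ occurring in some $R_i$ belongs to $\P(\ta)$.
  The elements of $I$ are the \emph{indices} of $\ta$. For a precondition $p$, we put
  $p \rest \ta = (t_p,e_p,f_p \rest I)$.
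\end{definition}

Templates are functions, and we order them by inclusion. Any union of templates that agree on
their common indices is a template. We write $\ta = \tb \cap \tc$ only when $\tb$ and $\tc$
extend $\ta$ and have no common indices other than those of $\ta$.

Observe that a witness to \eqref{eq: license} for $p$ is also a witness for any stronger
precondition. In particular, we may always lengthen $f_p(i)$ by blanks, adding the new value
to $t_p$. We may also add any $i \in I$ to $\dom(f_p)$, giving it the value
$\langle b \rangle$ for a blank $b$ that occurs in no element of $e_p$, and again adding this
value to $t_p$.

\begin{lemma} \label{lem: closure}
  For every template $\ta$, the poset $\P(\ta)$ is ${<}\kappa$-directed closed and
  $\kappa^+$-cc.
\end{lemma}

\begin{proof}
  Let $D \subseteq \P(\ta)$ be nonempty, directed, and of size less than $\kappa$. Define $q$
  by letting $f_q(i)$ be the union of the values $f_p(i)$ for $p \in D$, and putting
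  \[
    e_q = \bigcup_{p \in D} e_p, \qquad t_q = \rng(f_q) \cup \bigcup_{p \in D} t_p.
  \]
  If $u \in e_q$ and $i \in \dom(f_q)$, then some $p \in D$ has $u \in e_p$ and
  $i \in \dom(f_p)$, so $u \perp f_q(i)$. Together with directedness, this shows that $q$ is
  a precondition below all members of $D$. It satisfies \eqref{eq: license} because each
  letter of $f_q(i)$ occurs in $f_p(i)$ for some $p \in D$.

  Since $\kappa^{<\kappa} = \kappa$, the $\Delta$-system lemma shows that among any
  $\kappa^+$ conditions there are two, $p$ and $q$, such that $t_p = t_q$, $e_p = e_q$, and
  $f_p \cup f_q$ is a function. Then $(t_p,e_p,f_p \cup f_q)$ extends both.
\end{proof}

\begin{lemma} \label{lem: projection}
  Let $\ta \subseteq \tb$ be templates and let $p \in \P(\tb)$. Then
  $p \rest \ta \in \P(\ta)$, and every $r \leq p \rest \ta$ in $\P(\ta)$ is compatible with
  $p$ in $\P(\tb)$. Consequently, $\P(\ta)$ is a complete suborder of $\P(\tb)$.
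\end{lemma}

\begin{proof}
  The witnesses to \eqref{eq: license} at indices of $\ta$ involve only indices of $\ta$, so
  $p \rest \ta \in \P(\ta)$. Given $r$, choose a blank $b$ occurring in no element of $e_r$.
  Extend $f_r$ to $f$ by setting $f(j) = f_p(j)^\frown b$ for
  $j \in \dom(f_p) \setminus \dom(\ta)$. For such $j$, no element of $e_r$ is an initial
  segment of $f_p(j)$, because $f_p(j) \in t_r$. None extends $f(j)$, by the choice of $b$.
  So $f(j)$ is incomparable with all elements of $e_r$, and $(t_r \cup \rng(f), e_r, f)$ is a
  condition below $p$ and $r$.
\end{proof}

If $G$ is $\P(\tb)$-generic and $\ta \subseteq \tb$, we write $G_\ta = G \cap \P(\ta)$. By
Lemma \ref{lem: projection}, the quotient $\P(\tb)/G_\ta$ consists of those $q \in \P(\tb)$
with $q \rest \ta \in G_\ta$.

\begin{remark} \label{rem: capture}
  Let $\mu \geq \kappa$, and let $\tb$ be the union of an increasing sequence of templates
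  whose length has cofinality greater than $\mu$. Then $\P(\tb)$ is the union of the
  corresponding posets. By the chain condition, if $G$ is $\P(\tb)$-generic, then every
  subset in $V[G]$ of a ground model set of size $\mu$ lies in $V[G_\ta]$ for some $\ta$ in
  the sequence.
\end{remark}

\begin{lemma} \label{lem: intersection}
  If $\ta = \tb_0 \cap \tb_1$ and $G$ is $\P(\tb_0 \cup \tb_1)$-generic, then every
  $x \in \NN$ that lies in both $V[G_{\tb_0}]$ and $V[G_{\tb_1}]$ lies in $V[G_\ta]$.
\end{lemma}

\begin{proof}
  For $k < 2$, let $\dot{x}_k$ be a $\P(\tb_k)$-name for $x$ that is forced to be in $\NN$,
  and let $p \in G$ force $\dot{x}_0 = \dot{x}_1$. Fix $\alpha < \kappa$. Consider the
  conditions $q \leq p \rest \tb_0$ in $\P(\tb_0)$ that decide $\dot{x}_0(\alpha)$ and
  satisfy $q \rest \ta \in G_\ta$. One of them is in $G$. It therefore suffices to show that
  any two of them, $q$ and $q'$, decide the same value.

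  By Lemma \ref{lem: projection}, there is $r \in \P(\tb_1)$ that extends $q \rest \ta$,
  $q' \rest \ta$, and $p \rest \tb_1$, and decides $\dot{x}_1(\alpha)$. As
  $q \rest \tb_1 = q \rest \ta$, the same lemma shows that $q$ and $r$ are compatible. A
  common extension lies below $p$, so $q$ and $r$ decide the same value. The same holds for
  $q'$ and $r$.
\end{proof}

Given a $\P(\ta)$-generic filter $G$ and an index $i$, let
$z_i = \bigcup \{f_p(i) \mid p \in G, \ i \in \dom(f_p)\}$. Padding with blanks shows that
the $z_i$ are pairwise distinct elements of ${}^\kappa\Lambda$. A nonempty $s$ is mentioned
by $z_i$ if and only if $(r,s) \in R_i$ for some $r \in G$. One direction is
\eqref{eq: license}, and the other holds because below $r$ we may append the letter $(0,s)$
at index $i$.

We say that $i$ \emph{codes} $a$ if $z_i$ does, and that $i$ is \emph{idle} if $z_i$ mentions
nothing. Let $\dot{a}$ be a $\P(\ta)$-name and let $i$ be above all indices of $\ta$. We can
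extend $\ta$ by setting
\[
  R_i = \{(r,s) \mid r \in \P(\ta) \text{ and }
  r \Vdash \text{``$\dot{a} \in \NN$ and $s \sqsubseteq \dot{a}$''}\}.
\]
Then $i$ codes $\dot{a}^G$ if $\dot{a}^G \in \NN$, and is idle otherwise. From now on we
specify new indices just by saying what they are to code.

The main point is that the generic tree acquires no unintended branches. In $V[G]$, let $F$
be the closed set of all $z \in {}^\kappa\Lambda$ with no initial segment in
$\bigcup \{e_p \mid p \in G\}$.

\begin{lemma} \label{lem: branches}
  In $V[G]$, we have $F = \{z_i \mid i \in \dom(\ta)\}$.
\end{lemma}

\begin{proof}
  Each $z_i$ is in $F$ by the definition of a precondition. Suppose that $p_0$ forces
  $\dot{z}$ to be an element of $F$ different from every $z_i$. We choose conditions
  $p_{n+1} \leq p_n$ and sequences $u_n \in {}^{<\kappa}\Lambda$, for $n < \omega$, such that
  \begin{itemize}
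    \item $p_{n+1} \Vdash u_n \sqsubseteq \dot{z}$;
    \item $u_n$ is longer than every element of $t_{p_n}$;
    \item $u_n \perp f_{p_{n+1}}(i)$ for every $i \in \dom(f_{p_n})$.
  \end{itemize}
  To do so, use Lemma \ref{lem: closure} to extend $p_n$ to a condition deciding an initial
  segment $u_n$ of $\dot{z}$ that is long enough for the second requirement and is forced not
  to be an initial segment of any $z_i$ with $i \in \dom(f_{p_n})$. Then pad the values at
  these indices with blanks until they are at least as long as $u_n$.

  Let $q$ be the lower bound of $\{p_n \mid n < \omega\}$ defined in the proof of Lemma
  \ref{lem: closure}, and let $u = \bigcup_n u_n$. Then $u$ is incomparable with every value
  of $f_q$ and is longer than every element of $\bigcup_n t_{p_n}$. Thus
  $(t_q, e_q \cup \{u\}, f_q)$ is a condition below $q$. It forces both
  $u \sqsubseteq \dot{z}$ and $N_u \cap F = \emptyset$, a contradiction.
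\end{proof}

\begin{corollary} \label{cor: coding}
  Let $G$ be $\P(\ta)$-generic. The following hold in $V[G]$.
  \begin{enumerate}
    \item If $Y \subseteq \NN$ is closed and each element of $Y$ is coded by at most one
    index, then the set of coded elements of $Y$ is in $\Icl$.
    \item If $\tb \subseteq \ta$ is a template and $i \in \dom(\ta) \setminus \dom(\tb)$,
    then $z_i \notin V[G_\tb]$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (1) The set $\{(a,z) \in Y \times F \mid z \text{ codes } a\}$ is Borel. By Lemma
  \ref{lem: branches}, it projects bijectively onto the set in question.

  (2) The filters $G$ and $G_\tb$ determine the same set of excluded nodes. So, if $z_i$ were
  in $V[G_\tb]$, then Lemma \ref{lem: branches} for $\tb$ would give $z_i = z_j$ for an index
  $j$ of $\tb$.
\end{proof}

Below, we use some of the branches $z_i$ as tags to keep different coding tasks apart. For
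this purpose we regard them as elements of $\NN$, by means of a fixed bijection between
$\Lambda$ and $\kappa$.

\section{Uniformization with unique witnesses} \label{sec: suslin}

In this section we prove Theorem B. Membership in the projection of a tree is upward
absolute, so a point can safely be coded as soon as a witness for it has appeared.

\begin{proof}[Proof of Theorem B]
  Note that $\cf(\lambda) > \mu$, since $\lambda^\mu = \lambda$. In this proof, a \emph{tree}
  is a subtree $S$ of ${}^{<\kappa}(\kappa \times \kappa \times \mu)$, and $p[S]$ is the
  projection of $[S]$ to the first two coordinates. Every binary relation in
  $C^{\kappa,\mu}_{\mathrm{cl}}$ has the form $p[S]$. The set
  ${}^{<\kappa}(\kappa \times \kappa \times \mu)$ has size $\mu$ and is not changed by our
  posets.

  We recursively build a template $\ta$ with domain $\lambda$, together with
  $\P(\ta \rest \gamma)$-names for a tree $S_\gamma$ and points
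  $x_\gamma,y_\gamma \in \NN$, for $\gamma < \lambda$. There are $\lambda$ preconditions with
  indices below $\lambda$, and a nice name for a triple $(S,x,y)$ involves at most $\mu$ of
  them. So we can list all $\lambda^\mu = \lambda$ candidates for such names in advance, each
  unboundedly often. As $\cf(\lambda) > \mu$, this lets us arrange that every triple
  $(S,x,y)$ in the final extension is $(S_\gamma,x_\gamma,y_\gamma)$ for unboundedly many
  $\gamma < \lambda$.

  To define the template at $\gamma$, work in the extension by $\P(\ta \rest \gamma)$ and let
  $\beta \leq \gamma$ be least with $S_\beta = S_\gamma$. Let $\gamma$ code
  $\langle z_\beta,x_\gamma,y_\gamma \rangle$ if
  \begin{itemize}
    \item $\beta < \gamma$;
    \item $(x_\gamma,y_\gamma) \in p[S_\gamma]$; and
    \item no index below $\gamma$ codes a point of the form
    $\langle z_\beta,x_\gamma,y \rangle$.
  \end{itemize}
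  Otherwise let $\gamma$ be idle.

  Let $G$ be $\P(\ta)$-generic. The poset has size $\lambda$, is $\kappa^+$-cc, and adds
  $\lambda$ distinct branches $z_\gamma$. Hence $2^\kappa = \lambda$ in $V[G]$.

  To verify (2), let $S$ be a tree in $V[G]$, let $\beta$ be least with $S_\beta = S$, and
  put
  \[
    U = \{(x,y) \mid \text{some index codes } \langle z_\beta,x,y \rangle\}.
  \]
  The tag $z_\beta$ is used only at stages $\gamma$ with $S_\gamma = S$, so
  $U \subseteq p[S]$. By the third requirement above, $U$ is a function and each point
  $\langle z_\beta,x,y \rangle$ is coded at most once. Thus $U \in \Icl$ by Corollary
  \ref{cor: coding}(1).

  Suppose that $(x,y) \in p[S]$. By Remark \ref{rem: capture}, there is $\gamma > \beta$ such
  that $(S_\gamma,x_\gamma,y_\gamma) = (S,x,y)$ and $V[G_{\ta \rest \gamma}]$ contains a
  branch witnessing $(x,y) \in p[S]$. Then either $\gamma$ or an earlier index puts $x$ into
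  $\dom(U)$. So $U$ uniformizes $p[S]$.

  Applying this to relations of the form $A \times \{0\}$ gives
  $C^{\kappa,\mu}_{\mathrm{cl}} \subseteq \Icl$. The reverse inclusion holds since $\NN$ is
  closed in ${}^\kappa\mu$. Finally, (2) implies $\Unif$, so (3) follows from Corollary
  \ref{cor: sierpinski}.
\end{proof}

\section{Separation and the Lusin--Souslin theorem} \label{sec: separation}

In this section we prove Theorem C. Assume throughout that $2^\kappa = \kappa^+$. We consider
only templates whose domains are subsets of $\kappa^{++}$ of size at most $\kappa^+$. These
form a set, and the poset of each has at most $\kappa^+$ nice names for elements of $\NN$. By
a name for a $\Sig$ set we mean a name for a tree projecting to it, and we use this tree to
reinterpret the set in larger models.

For each pair $(A,B)$ of $\Sig$ sets, we will attach a single bit to every point, recording
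whether the point can still be forced into $A$. Here we count only extensions that respect
the codes for the pairs treated earlier. The bit is stable because any two such extensions
can be amalgamated. For amalgamation to preserve uniqueness of codes, every point in the
common part of the two extensions must have received its codes already.

We will construct an increasing sequence of templates
$\langle \ta_\xi \mid \xi < \kappa^+ \rangle$, together with $\P(\ta_\xi)$-names for $\Sig$
sets $A_\xi, B_\xi$ and for a tag $c_\xi \in \NN$. The tags will be forced to be pairwise
distinct. An index that codes $\langle c_\eta,x,k \rangle$, where $k < 2$, is called an
\emph{$\eta$-label of $x$ with value $k$}. The following notions are defined by recursion on
$\xi$, simultaneously with the construction. Clauses (1) and (2) depend only on the stages
before $\xi$.

\begin{definition} \label{def: complete}
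  Let $\tb$ be a template extending $\ta_\eta$ for all $\eta < \xi$.
  \begin{enumerate}
    \item $\tb$ is \emph{$\xi$-complete} if, for every $\eta < \xi$, it is $\eta$-complete
    and $\P(\tb)$ forces the following: every $x \in \NN$ has exactly one $\eta$-label, and
    its value is $1$ if and only if $x \in D^\tb_\eta$.
    \item $\tb$ is \emph{$\xi$-sound} if, for every $\eta < \xi$, $\P(\tb)$ forces the
    following. Every $x \in \NN$ has at most one $\eta$-label. If it has one, then there is
    an $\eta$-complete template $\tb' \in V$ with $\ta_\eta \subseteq \tb' \subseteq \tb$ and
    $x \in V[G_{\tb'}]$ such that the value is $1$ if and only if $x \in D^{\tb'}_\eta$.
    \item Suppose that $\tb$ is $\xi$-complete and extends $\ta_\xi$, and that $G$ is
    $\P(\tb)$-generic. Then $D^\tb_\xi$ is the set of $x \in \NN \cap V[G]$ such that, for
    some $\xi$-complete template $\tc \supseteq \tb$ in $V$, some condition in $\P(\tc)/G$
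    forces $x \in A_\xi$.
  \end{enumerate}
\end{definition}

In clause (3), if $\dot{x}$ is any $\P(\tb)$-name for $x$, it is equivalent to ask for
$q \in \P(\tc)$ such that $q \rest \tb \in G$ and
$q \Vdash_{\P(\tc)} \dot{x} \in \dot{A}_\xi$. Every $\xi$-complete template is $\xi$-sound.
The union of a chain of $\xi$-sound templates is $\xi$-sound, since each requirement in (2)
concerns at most two labels.

An \emph{isomorphism} of templates is a bijection between their domains, not necessarily
order preserving, that carries the sets $R_i$ of one to those of the other. It induces an
isomorphism of the associated posets. Suppose that $\pi : \tc \to \tc'$ is an isomorphism and
$\td \supseteq \tc$. Then $\pi$ extends to an isomorphism from $\td$ to a template
$\td' \supseteq \tc'$: move $\dom(\td) \setminus \dom(\tc)$, in order, to any sufficiently
high interval of $\kappa^{++}$. By induction on $\xi$, it follows that isomorphisms fixing
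the indices of $\bigcup_{\eta<\xi} \ta_\eta$ preserve $\xi$-completeness, and preserve the
sets $D_\eta$ for $\eta < \xi$. In particular, if $\tb \subseteq \tc$ are $\xi$-complete,
then $\tc$ has $\xi$-complete copies over $\tb$ whose new indices avoid any given set of size
$\kappa^+$.

\begin{lemma} \label{lem: amalgam}
  Let $\tb$ be $\xi$-complete, and let $\{\tc_j \mid j \in J\}$, with $0 < |J| \leq \kappa$,
  be $\xi$-complete extensions of $\tb$ such that $\tc_j \cap \tc_{j'} = \tb$ for
  $j \neq j'$. Then $\bigcup_{j \in J} \tc_j$ is $\xi$-sound.
\end{lemma}

\begin{proof}
  Fix $\eta < \xi$ and a generic filter $G$. For a label in $\dom(\tc_j)$, the requirement on
  its value is witnessed by $\tb' = \tc_j$. Suppose that $i \in \dom(\tc_j)$ and
  $i' \in \dom(\tc_{j'})$ are $\eta$-labels of the same point $x$. If $j = j'$, then
  $i = i'$. Otherwise $x \in V[G_\tb]$ by Lemma \ref{lem: intersection}, so $x$ has an
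  $\eta$-label in $\dom(\tb)$. By uniqueness in $\tc_j$ and in $\tc_{j'}$, that label equals
  both $i$ and $i'$.
\end{proof}

\begin{lemma} \label{lem: complete}
  Suppose that the stages before $\xi$ have been carried out.
  \begin{enumerate}
    \item Every $\xi$-sound template has a $\xi$-complete extension in which each new index
    is forced to be idle or an $\eta$-label for some $\eta < \xi$.
    \item Suppose that stage $\xi$ has also been carried out. If
    $\ta_\xi \subseteq \tb \subseteq \tc$, both $\tb$ and $\tc$ are $\xi$-complete, and $G$
    is $\P(\tc)$-generic, then $D^\tc_\xi \cap V[G_\tb] = D^\tb_\xi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove both clauses by simultaneous induction on $\xi$.

  (1) Every template is $0$-complete, so assume $\xi > 0$. Let $\tb_0$ be $\xi$-sound, and
  let $\langle \eta_\alpha \mid \alpha < \kappa^+ \rangle$ list each $\eta < \xi$ unboundedly
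  often. We build a continuous increasing sequence
  $\langle \tb_\alpha \mid \alpha \leq \kappa^+ \rangle$ of $\xi$-sound templates.

  Given $\tb_\alpha$, put $\eta = \eta_\alpha$, and let $\tc$ be the $\eta$-complete
  extension of $\tb_\alpha$ provided by clause (1) for $\eta$. Then $\tc$ is still
  $\xi$-sound. Indeed, the requirements for $\eta' < \eta$ follow from $\eta$-completeness,
  and no $\eta'$-labels have been added for $\eta \leq \eta' < \xi$.

  Let $\langle \dot{x}_j \mid j < \kappa^+ \rangle$ list the nice $\P(\tc)$-names for
  elements of $\NN$. Form $\tb_{\alpha+1}$ by adding new indices $i_j$, for $j < \kappa^+$,
  above $\dom(\tc)$. Their behavior is determined in the extension by $\P(\tc)$, as follows.
  If $x_j$ has an $\eta$-label in $\dom(\tc)$, or if $x_j = x_{j'}$ for some $j' < j$, then
  $i_j$ is idle. Otherwise $i_j$ codes $\langle c_\eta,x_j,k \rangle$, where $k = 1$ if
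  $x_j \in D^\tc_\eta$ and $k = 0$ if not. Then $\tb_{\alpha+1}$ is $\xi$-sound, with $\tc$
  as the witness for the new labels.

  Let $\tb = \tb_{\kappa^+}$. By soundness and Remark \ref{rem: capture}, $\P(\tb)$ forces
  that every $x \in \NN$ has exactly one $\eta$-label for each $\eta < \xi$. We check by
  induction on $\eta \leq \xi$ that $\tb$ is $\eta$-complete. Only successor steps need an
  argument, so let $\eta < \xi$ and suppose that $\tb$ is $\eta$-complete. By soundness, the
  value of the $\eta$-label of $x$ records whether $x \in D^{\tb'}_\eta$, for some
  $\eta$-complete $\tb'$ with $\ta_\eta \subseteq \tb' \subseteq \tb$ and
  $x \in V[G_{\tb'}]$. By clause (2) for $\eta$, it records whether $x \in D^\tb_\eta$. So
  $\tb$ is $(\eta+1)$-complete.

  (2) Every $\xi$-complete extension of $\tc$ is also one of $\tb$, and a generic extension
  of $V[G]$ by the corresponding quotient is also one of $V[G_\tb]$. This gives the inclusion
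  from left to right.

  Conversely, let $x \in D^\tb_\xi$, and let $\dot{x}$ be a $\P(\tb)$-name for $x$. Fix a
  $\xi$-complete $\td \supseteq \tb$ and $q \in \P(\td)$ such that $q \rest \tb \in G_\tb$
  and $q \Vdash \dot{x} \in \dot{A}_\xi$. Replacing $\td$ and $q$ by copies over $\tb$, we
  may assume that $\tc \cap \td = \tb$. By Lemma \ref{lem: amalgam} and clause (1), there is
  a $\xi$-complete $\te \supseteq \tc \cup \td$. Now $q \rest \tc = q \rest \tb \in G$, and
  $q$ forces $\dot{x} \in \dot{A}_\xi$ in $\P(\te)$ by upward absoluteness. Hence
  $x \in D^\tc_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem C]
  We carry out the construction so that each $\ta_\xi$ is $(\xi+1)$-sound. At stage $\xi$,
  the template $\bigcup_{\eta<\xi} \ta_\eta$ is therefore $\xi$-sound. By Lemma
  \ref{lem: complete}(1), it has a $\xi$-complete extension $\tb_\xi$. Choose
  $\P(\tb_\xi)$-names $\dot{A}_\xi$ and $\dot{B}_\xi$ for $\Sig$ sets. By Remark
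  \ref{rem: capture} and the usual bookkeeping, these choices can be made so that every pair
  of $\Sig$ sets in the final model is $(A_\xi,B_\xi)$ for some $\xi$.

  Let $X_\xi$ be the set of all conditions $q \rest \tb_\xi$ such that, for some
  $\xi$-complete $\tc \supseteq \tb_\xi$, we have $q \in \P(\tc)$ and
  $q \Vdash \dot{A}_\xi \cap \dot{B}_\xi \neq \emptyset$. By the chain condition, there is
  $X'_\xi \subseteq X_\xi$ of size at most $\kappa$ such that every generic filter meeting
  $X_\xi$ meets $X'_\xi$. For each $p \in X'_\xi$, fix witnesses $\tc_p$ and $q_p$, and take
  $\kappa$-many copies of $\tc_p$ over $\tb_\xi$. Choose all of these copies, for all $p$,
  with pairwise disjoint sets of new indices. Let $\td$ be the union of $\tb_\xi$ and the
  copies. By Lemma \ref{lem: amalgam}, $\td$ is $\xi$-sound.

  Obtain $\ta_\xi$ from $\td$ by adding one idle index $i$, and let $c_\xi = z_i$. By
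  Corollary \ref{cor: coding}(2), $c_\xi$ does not belong to the extension by $\P(\td)$. So
  $c_\xi$ differs from all earlier tags, and no index of $\ta_\xi$ is a $\xi$-label. Thus
  $\ta_\xi$ is $(\xi+1)$-sound. This finishes stage $\xi$.

  Let $\ta = \bigcup_{\xi<\kappa^+} \ta_\xi = \bigcup_{\xi<\kappa^+} \tb_\xi$, and let $G$ be
  $\P(\ta)$-generic. The poset has size $\kappa^+$, and it has the other required properties
  by Lemma \ref{lem: closure}.

  \begin{claim} \label{claim: meet}
    If $G \cap X_\xi \neq \emptyset$, then $A_\xi \cap B_\xi \neq \emptyset$ in $V[G]$.
  \end{claim}

  \begin{proof}
    Fix $p \in G \cap X'_\xi$. It suffices to show that the copies of $q_p$ are predense
    below $p$, since each of them forces $\dot{A}_\xi \cap \dot{B}_\xi \neq \emptyset$. Let
    $r \leq p$ in $\P(\ta)$. As $|\dom(f_r)| < \kappa$, one of the copies $\tc'$ of $\tc_p$
    has no new index in $\dom(f_r)$. Let $q'$ be the corresponding copy of $q_p$. Then
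    \[
      r \rest \tc' = r \rest \tb_\xi \leq p = q' \rest \tb_\xi.
    \]
    By Lemma \ref{lem: projection}, $q'$ and $r \rest \tc'$ have a common extension in
    $\P(\tc')$. By the same lemma, this extension is compatible with $r$.
  \end{proof}

  Work in $V[G]$, and suppose that $A_\xi$ and $B_\xi$ are disjoint. Every point of $\NN$,
  and every index, appears by stage $\zeta$ for some $\zeta > \xi$. Since $\tb_\zeta$ is
  $\zeta$-complete for all $\zeta$, every $x \in \NN$ has exactly one $\xi$-label. Let $D$ be
  the set of $x$ for which its value is $1$. Applying Corollary \ref{cor: coding}(1) to the
  closed sets $\{\langle c_\xi,x,k \rangle \mid x \in \NN\}$ for $k < 2$, we see that $D$ and
  $\NN \setminus D$ are both in $\Icl$.

  \begin{claim}
    $A_\xi \subseteq D$ and $B_\xi \cap D = \emptyset$.
  \end{claim}

  \begin{proof}
    Let $x \in A_\xi$. Choose $\zeta > \xi$ such that $x \in A_\xi$ holds in
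    $V[G_{\tb_\zeta}]$. Then $x \in D^{\tb_\zeta}_\xi$, as witnessed by $\tb_\zeta$ itself,
    and so $x \in D$.

    Suppose that $x \in B_\xi \cap D$. Choose $\zeta > \xi$ such that $x \in B_\xi$ holds in
    $V[G_{\tb_\zeta}]$. Since $x \in D^{\tb_\zeta}_\xi$, there is a $\xi$-complete
    $\tc \supseteq \tb_\zeta$ such that some condition in $\P(\tc)/G_{\tb_\zeta}$ forces
    $x \in A_\xi \cap B_\xi$. So there is $q \in \P(\tc)$ with $q \rest \tb_\zeta \in G$ that
    forces $\dot{A}_\xi \cap \dot{B}_\xi \neq \emptyset$ over $V$. Then
    $q \rest \tb_\xi \in G \cap X_\xi$. By Claim \ref{claim: meet}, this contradicts the
    disjointness of $A_\xi$ and $B_\xi$.
  \end{proof}

  This proves clause (1) of the theorem. Applying it to a $\Del$ set and its complement gives
  $\Del \subseteq \Icl$. The separating sets in clause (1) are $\Del$, so Proposition
  \ref{prop: lusin} gives $\Icl \subseteq \Del$.
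\end{proof}

\section{Open questions} \label{sec: questions}

Corollary \ref{cor: dense} needs no uniformization, but it applies only to dense sets. We do
not know whether the natural extension to arbitrary sets is a theorem.

\begin{question}
  Does $\ZFC$ prove that every locally perfect set in $C^\kappa \cap \Icl$ belongs to
  $I^\kappa$?
\end{question}

In Theorems A and B, the club filter has unique witnesses because all $\Sig$ sets do.

\begin{question}
  Does $\Club \in I^\kappa$ imply that $\Icl = \Sig$?
\end{question}

The usual model in which closed sets have the perfect set property is the extension by a
L\'{e}vy collapse, where $\Club \notin \Icl$ by \cite[Theorem 1.15]{ls}.

\begin{question}
  Is it consistent that $\Club \in I^\kappa$ and every closed subset of ${}^\kappa\kappa$ of
  size greater than $\kappa$ contains a Cantor set?
\end{question}

\end{document}
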